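\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Examples of surfaces with canonical maps of every degree up to $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $12\leq d\leq 32$ we construct a minimal complex surface of general type with $p_g=3$ and $q=0$ whose canonical map has degree $d$. To our knowledge the degrees $19$, $23$, $25$, $26$, $28$, $29$, $30$ and $31$ are new, and $27$ is new for regular surfaces. Together with earlier examples, this determines all canonical degrees of minimal surfaces with $K^2\leq 8\chi$. For arbitrary surfaces only $33$, $34$ and $35$ remain undecided.
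\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $S$ be a minimal surface of general type whose canonical map $\Phi_{K_S}$ is generically finite of degree $d$. The inequalities
\begin{equation}\label{bound}
d\,(p_g-2)\leq K_S^2\leq 9\chi(\OO_S)
\end{equation}
give $d\leq 36$, and they force $p_g=3$ and $q=0$ as soon as $d\geq 28$ (Persson \cite{Per}, Beauville \cite{B79}). Mendes Lopes and Pardini asked whether every $2\leq d\leq 36$ is attained by a surface with $p_g=3$ \cite[Question 5.2]{MLP21}.

The degrees up to $9$ are covered in \cite{MLP21}, and $10$, $11$, $14$ in \cite{FG22,N22a}. Fallucca \cite{F22} obtained $12$, $13$, $15$, $16$, $18$, and Nguyen \cite{N21,N22b} obtained $13$, $15$, $17$, $18$, $20$, $21$, $22$. Examples of degree $24$, $27$, $32$ and $36$ are in \cite{Ri17,GPR,LY21,Ri22}; the one of degree $27$ has $q=1$. The computations of \cite{F24} give further surfaces, but no further degrees. Thus, as far as we know, the open values were
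\[
19,\ 23,\ 25,\ 26,\ 28,\ 29,\ 30,\ 31,\ 33,\ 34,\ 35.
\]

In this paper we realize the first eight of them. More precisely, we give four constructions of surfaces with $p_g=3$ and $q=0$ that together attain every degree from $12$ to $32$ (Theorem \ref{MainTheo}). The first consists of bidouble covers of a rational surface, and the second of quotients of divisors in the product of an abelian surface and a curve. The last two are quotients of a product of two curves by $S_4\times\ZZ_2$. In each case we write down three generators of $H^0(K_S)$ and determine their common zeros.

It follows that the question of Mendes Lopes and Pardini has a positive answer for all $d\leq 32$, which is the whole possible range for surfaces with $K_S^2\leq 8\chi(\OO_S)$ (Corollary \ref{cor}). We do not settle the degrees $33$, $34$ and $35$. They require surfaces of positive signature, which none of our constructions produces.

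Several ideas come from earlier work. Lowering $K^2$ by triple points of the branch locus goes back to Burniat \cite{Bu66}, see also \cite{Cat99}, and abelian covers of the sextic del Pezzo surface were applied to this problem in \cite{N22a}. The second construction is modelled on Inoue's surfaces \cite{In94} and uses the geometry of $(1,2)$-polarizations studied by Barth \cite{Ba87}. The last two give product-quotient surfaces \cite{Cat00,BP12}, and from \cite{F22} we take the idea of lowering the degree by specializing inside a family. Regular product-quotient surfaces with these invariants are classified in \cite{F24}. The algorithm given there for the degree applies when $H^0(K_S)$ comes from one-dimensional representations, which is not our case.

\medskip
\noindent
{\bf Notation:}
We work over $\CC$. In a formula involving $i,j,k$, the triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We write $a\propto b$ if the vectors $a$ and $b$ differ by a non-zero factor, and we put $\omega:=e^{2\pi\sqrt{-1}/3}$. A common zero of some sections of a line bundle is \emph{simple} if they generate the maximal ideal there.

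\section{The surfaces}

\subsection{Bidouble covers}\label{first}
Let $Y_0\subset(\PP^1)^3$ be the closure of the torus $t_1t_2t_3=1$. It is a del Pezzo surface of degree $6$. If $F_i$ is the class of a fibre of $t_i$, then $F_i^2=0$, $F_iF_j=1$ and $-K_{Y_0}\equiv F_1+F_2+F_3$. The complement of the torus is a hexagon of $(-1)$-curves. Let $B_i$ be the sum of the two opposite sides on which $t_i$ is not constant. Then $B_i\equiv F_j+F_k-F_i$ and $h^0(B_i)=1$.

Take $A_1=A_2=\{1,2,4,8\}$ and a set $A_3\subset\CC^*$ with four elements. Let $\ell$ be the number of points of the torus in $A_1\times A_2\times A_3$. On $A_1\times A_2$ the product takes seven values, with multiplicities $1,2,3,4,3,2,1$. Every integer $0\leq \ell\leq 12$ is a sum of at most four of these, so it occurs for a suitable $A_3$.

Let $Y\to Y_0$ be the blowup of these $\ell$ points, with exceptional divisor $E$. Let $D_i\equiv 4F_i-E$ be the strict transform of $t_i^{-1}(A_i)$, and put $L_i:=2F_j+2F_k-E$. The divisor $D_1+D_2+D_3$ has normal crossings, the $D_i$ are smooth, and $2L_i\equiv D_j+D_k$. These data define a smooth $\ZZ_2^2$-cover $\pi\colon S\to Y$, see \cite{Pa91,Cat99}. Since $K_Y+L_i\equiv B_i$ and $L_iB_i=0$, the standard formulas give
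\[
p_g=\sum h^0(B_i)=3,\qquad \chi(\OO_S)=4+\tfrac12\sum L_iB_i=4,\qquad K_S^2=\big(2F_1+2F_2+2F_3-E\big)^2=24-\ell .
\]
In particular $q=0$. The system $|K_S|$ is spanned by the three divisors $\frac12\pi^*D_i+\pi^*B_i$.

\subsection{Quotients of divisors in a threefold}\label{second}
Choose $\Pi$ in the Siegel upper half space such that the abelian surface $A:=\CC^2/\big(\Pi\ZZ^2\oplus(2\ZZ\times4\ZZ)\big)$ contains no elliptic curve. The functions
\[
\theta_{a,b}(z):=\sum_{n\in\ZZ^2+(a/2,\,b/4)}\exp\big(\pi\sqrt{-1}\,(n^{T}\Pi n+2n^{T}z)\big),\qquad (a,b)\in\ZZ_2\times\ZZ_4,
\]
form a basis of $H^0(L)$, where $L$ is ample and $L^2=16$ \cite[Chapter 3]{BL}. They satisfy $\theta_{a,b}(-z)=\theta_{a,-b}(z)$. Up to a factor independent of $(a,b)$, translations act on them as follows:
\[
\begin{array}{c|c|c|c|c}
\text{translation} & p_1:=(1,0) & p_2:=\Pi(\frac12,0) & p_3:=(0,1) & p_4:=\Pi(0,\frac14)\\ \hline
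\text{image of }\theta_{a,b} & (-1)^a\theta_{a,b} & \theta_{a+1,b} & (\sqrt{-1})^{b}\theta_{a,b} & \theta_{a,b+1}
\end{array}
\]
Put $T:=\langle p_1,p_2\rangle$ and $R:=\langle 2p_3,2p_4\rangle$, so that $A[2]=T\oplus R$. Consider the four pencils given, for $a=0,1$, by
\[
\varphi_a:=\theta_{a,1}-\theta_{a,3},\qquad f^1_a:=\theta_{a,0}+\theta_{a,2},\qquad f^2_a:=\theta_{a,0}-\theta_{a,2},\qquad f^3_a:=\theta_{a,1}+\theta_{a,3}.
\]
The $\varphi_a$ span the odd sections, and the $f^n_a$ are even. We have $f^n(z)\propto\varphi(z+\kappa_n)$, where $\kappa_1,\kappa_2,\kappa_3$ represent the non-zero classes of $\langle p_3,p_4\rangle/R$. The elements of $R$ multiply $(f^1,f^2,f^3)$ by the four sign patterns $(1,\pm1,\pm1)$, up to a common factor. The group $T$ acts on each pencil as it acts on $\PP^1$ through $(w_0:-w_1)$ and $(w_1:w_0)$. The points with non-trivial stabilizer are the zeros of $w_0w_1(w_0^4-w_1^4)$.

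\begin{Lemma}\label{pencil}
The common zeros of $\varphi_0,\varphi_1$ are the points of $A[2]$, and they are simple. The vectors $v_n:=f^n(0)$ are non-zero and define three distinct free $T$-orbits in $\PP^1$. The member of the pencil $f^1$ through $0$ has nodes at the points of $R$, is smooth elsewhere, and contains no other point of $A[2]$.
\end{Lemma}

\begin{proof}
The members of the pencil $\varphi$ descend to divisors of self-intersection $4$ on $A/R$. Every irreducible curve on $A/R$ has geometric genus at least $2$, hence self-intersection at least $2$. By the index theorem a sum of two or more such curves has self-intersection at least $8$. So our divisors are integral of arithmetic genus $3$, and each has at most one singular point, a node or a cusp.

In particular the base scheme of $\varphi$ is finite of length $16$. It contains $0$ and is invariant under $A[2]$, which proves the first claim. It also follows that $f^n$ has no base point in $A[2]$. The function $f_0^n/f_1^n$ is even, so its member through any point of $A[2]$ has an even local equation and is singular there. Hence $\varphi_0/\varphi_1$ has a critical point at each of the $12$ points of $\bigcup_n(\kappa_n+A[2])/R$. They lie on $12$ distinct members, and the corresponding values are the $T$-translates of the $[v_n]$. Finally, a cusp has no even local equation.
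\end{proof}

By the Lemma we can write $v_1=c_2v_2+c_3v_3$ with $c_2c_3\neq0$, and then $v':=c_2v_2-c_3v_3$ is not proportional to $v_1$. For small $\epsilon\neq0$ put
\[
f:=f^1+\epsilon(c_2f^2+c_3f^3).
\]
This pencil has $16$ simple base points. At each of them $\varphi$ is non-zero and defines a point of $\PP^1$ with free $T$-orbit, because this holds for $\epsilon=0$.

At the four points of $R$ the vector $f$ is proportional to $(1\pm\epsilon)v_1$ and $v_1\pm\epsilon v'$. So among the members of $f$ close to the nodal curve of the Lemma, one contains exactly two points of $A[2]$, two contain exactly one, and the others contain none. All of them are nodal at these points and smooth elsewhere. Indeed, near a point of $R$ their equation is a small even perturbation of an even Morse function, so it has no other critical point.

Given $0\leq\ell\leq3$, choose two distinct such members $w_0f_0+w_1f_1=0$ containing $\ell$ points of $A[2]$ in total. The $T$-orbits of their parameters $(w_0:w_1)$ are free and disjoint. They are the zeros of an octic $h$, a product of two quartics of the form $w_0^4+\lambda w_0^2w_1^2+w_1^4$. Define
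\[
D:=\{y^2=h(w_0,w_1)\}\subset\PP(1,1,4),\qquad Z:=\{w_0f_0(z)+w_1f_1(z)=0\}\subset W:=A\times D .
\]
The surface $Z$ is a double cover of the blowup of $A$ at the base points of $f$, branched along eight fibres. Its singularities are $4\ell$ nodes, namely its points with $z\in A[2]$ and $y=0$. It is invariant under the group $H\cong\ZZ_2^3$ generated by
\[
\tau_1:(z+p_1;\,w_0:-w_1:y),\qquad \tau_2:(z+p_2;\,w_1:w_0:y),\qquad \iota:(-z;\,w_0:w_1:-y).
\]
A non-trivial $\tau\in\langle\tau_1,\tau_2\rangle$ acts freely on $A$. It fixes the four points of $D$ above its fixed points in $\PP^1$, so $\iota\tau$ acts freely on $D$. Thus only the nodes of $Z$ have non-trivial stabilizer, generated by $\iota$. Let $\tilde Z$ be the blowup of the nodes. Then $\iota$ fixes the exceptional curves pointwise, and $S:=\tilde Z/H$ is smooth.

We have $K_D=\OO_D(2)$ and $\deg\OO_D(1)=2$. Hence $K_Z$ is the restriction of $L\boxtimes\OO_D(3)$, and $K_Z^2=16(2+12)=224$. Kodaira vanishing gives $H^1(\OO_Z)=H^1(\OO_W)$. On this space $\iota$ acts as $-1$, so $q(S)=0$. It also gives the exact sequence
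\[
0\to H^0(K_W)\to H^0(K_W+Z)\to H^0(K_Z)\to H^1(K_W)\to0 .
\]
The first term has no invariants, since $\iota$ acts on it as $-1$. No form in $H^0(K_D)$ is invariant under both $\tau_1$ and $\tau_2$, so the invariants of $H^1(K_W)$ form the line $H^{2,0}(A)\otimes H^{1,1}(D)$. The second term consists of the forms
\[
\frac{P\,dz_1\wedge dz_2\wedge(w_0dw_1-w_1dw_0)}{y\,(w_0f_0+w_1f_1)},\qquad P\in H^0(L)\otimes\CC[w_0,w_1]_3 .
\]
Such a form is invariant if and only if $P$ is odd in $z$ and changes sign under $\tau_1$ and $\tau_2$. These $P$ are spanned by
\begin{equation}\label{residues}
\varphi_0w_1^3-\varphi_1w_0^3\qquad\text{and}\qquad w_0w_1(\varphi_0w_0-\varphi_1w_1).
\end{equation}
Therefore $p_g(S)=3$. Let $\sigma',\sigma''$ be the residues of these two forms, and let $\sigma$ be the restriction of $dz_1\wedge dz_2$ to $Z$. All three are $H$-invariant.

\subsection{Product-quotient surfaces with $K^2=30$}\label{third}
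We first fix notation for the last two constructions. Let $G\cong S_4\times\ZZ_2$ be the group of signed $3\times3$ permutation matrices. Denote by $V$ its standard representation, by $U$ the underlying permutation representation, and by $\varepsilon$ the character given by the product of the non-zero entries. Let $t\in G$ be a transposition matrix and $r\in G$ the rotation by a right angle about the third axis. All these matrices are orthogonal. So if two triples of $1$-forms $\alpha$ on $C_1$ and $\beta$ on $C_2$ transform by the same representation $V\otimes\chi$ or $U\otimes\chi$, with $\chi$ a character, then $\sum\alpha_i\wedge\beta_i$ is invariant under the diagonal action.

The curve $C_2$ will cover the line $\xi_1+\xi_2+\xi_3=0$ in $\PP^2$, on which $G$ permutes the coordinates. We put
\[
\eta_i:=\xi_j-\xi_k,\qquad \Delta:=\tfrac12\sum\xi_i^2,\qquad e:=\xi_1\xi_2\xi_3,\qquad \Omega:=\xi_1d\xi_2-\xi_2d\xi_1 .
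\]
The curve $C_1$ will cover a line with coordinate $s$, so that both $C_1/G$ and $C_2/G$ are rational. Suppose that $(C_1\times C_2)/G$ has $n$ nodes and no other singularities. Then its minimal resolution $S$ is minimal of general type with $q=0$, and by \cite{BP12}
\begin{equation}\label{invariants}
K_S^2=\frac{8(g(C_1)-1)(g(C_2)-1)}{48},\qquad \chi(\OO_S)=\frac{K_S^2+n}{8}.
\end{equation}

Now let $\kappa:=\frac12$, and let $x_1,x_2,x_3$ be the roots of
\[
P_s(x):=x^3-3x^2+sx-\kappa .
\]
The triple cover $x\mapsto s$ has four simple critical values, one of which is $\infty$. Fix any other value $s_0$, and fix $\rho\neq0,\frac13,1,\frac43$. The zeros of the three forms $b_i:=\xi_i^2-\rho\Delta$ are then six distinct points, none of them a zero of $e\,\eta_1\eta_2\eta_3\Delta$. Let $C_1$ and $C_2$ be the smooth projective models of
\[
C_1\colon\ u_i^2=(s-s_0)\,x_i,\qquad\qquad C_2\colon\ v_i^2=\xi_j\xi_kb_i\qquad (i=1,2,3),
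\]
where the $v_i$ have weight $2$. An element $g\in G$ permutes the $x_i$ and the $\xi_i$, and acts by $u\mapsto gu$ and $v\mapsto\sgn(g)\,gv$. The points with non-trivial stabilizer, and a generator up to conjugacy, are as follows:
\[
\begin{array}{c|c|c|c}
C_1 & s=s_0 & s\neq\infty\text{ critical} & s=\infty\\ \hline
 & -1 & t & r
\end{array}
\qquad\quad
\begin{array}{c|c|c|c|c}
C_2 & \xi_i=0 & \eta_i=0 & b_i=0 & \Delta=0\\ \hline
 & -r & -t & -r^2 & \text{order }3
\end{array}
\]
By the Hurwitz formula $g(C_1)=19$ and $g(C_2)=11$. The only non-trivial elements with fixed points on both curves are the three conjugates of $r^2$, and each fixes $4\cdot4$ points of $C_1\times C_2$. So the quotient has $48/24=2$ nodes, and \eqref{invariants} gives $K_S^2=30$ and $p_g=3$.

Put
\[
m_i:=x_j-x_k,\quad \vartheta:=\frac{ds}{m_1m_2m_3},\quad \zeta:=\frac{u_1u_2u_3}{s-s_0},\quad a_i:=\frac{u_i}{\zeta},\quad v_0:=\frac{v_1v_2v_3}{e}.
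\]
Then $dx_i=x_im_i\vartheta$, $\zeta^2=\kappa(s-s_0)$, $a_i^2=x_i/\kappa$ and $v_0^2=b_1b_2b_3$. Consider the following triples:
\[
\begin{array}{l|l|l}
\text{on }C_1 & \text{on }C_2 & \text{representation}\\ \hline
\alpha_i:=a_i\vartheta & \beta_i:=\xi_ib_i\,\Omega/(v_0v_i) & V\otimes\varepsilon\cdot\sgn\\
\alpha_i':=m_i\vartheta/\zeta & \beta_i':=\xi_i\,\Omega/v_0 & U\otimes\varepsilon\\
\alpha_i'':=m_ia_i\vartheta/\zeta & \beta_i'':=\Omega/v_i & V
\end{array}
\]
Up to constants, their squares are
\[
\frac{dx_i^2}{x_i(x_i-3)^2-4\kappa},\quad \frac{dx_i^2}{x_iP_{s_0}(x_i)},\quad \frac{dx_i^2}{P_{s_0}(x_i)}\qquad\text{and}\qquad
\frac{\xi_i^2\Omega^2}{\xi_j\xi_kb_jb_k},\quad\frac{\xi_i^2\Omega^2}{b_1b_2b_3},\quad\frac{\Omega^2}{\xi_j\xi_kb_i}.
\]
So they are pullbacks of holomorphic forms on curves of genus $1$ or $2$. We obtain three invariant holomorphic $2$-forms
\begin{equation}\label{forms}
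\sigma:=\sum\alpha_i\wedge\beta_i,\qquad \sigma':=\sum\alpha'_i\wedge\beta'_i,\qquad \sigma'':=\sum\alpha''_i\wedge\beta''_i .
\end{equation}

\subsection{Product-quotient surfaces with $K^2=32$}\label{fourth}
This time let $\kappa\neq0,1,9$, and let $y_1,y_2,y_3$ be the roots of
\[
P_s(y):=y^3-\kappa y^2+sy-s,\qquad\text{so that}\qquad s=\frac{y_i^2(\kappa-y_i)}{y_i-1}.
\]
The critical values of $y\mapsto s$ are $0$, $\infty$ and the roots of $4s^2-(\kappa^2+18\kappa-27)s+4\kappa^3$. The discriminant of this quadratic is $(\kappa-1)(\kappa-9)^3$, so there are four of them, all simple. Let $h(y)$ be a quadratic polynomial, taken up to a scalar. We call $(\kappa,h)$ \emph{admissible} if the roots of $h$ lie over two distinct non-critical values $s_1,s_2$. The admissible pairs form an open subset $M$ of $\CC\times\PP^2$.

Put $N_i:=\xi_i\eta_i=\xi_k^2-\xi_j^2$, so that $\sum N_i=0$. Let $C_1$ and $C_2$ be the smooth projective models of
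\[
C_1\colon\ u_i^2=h(y_i)(y_i-1)(y_i-\kappa),\qquad\qquad C_2\colon\ v_i^2=N_jN_k\Delta\qquad(i=1,2,3),
\]
where the $v_i$ have weight $3$. An element $g\in G$ permutes the $y_i$ and the $\xi_i$, and acts by $u\mapsto gu$ and $v\mapsto gv$. The non-trivial stabilizers are generated as follows:
\[
\begin{array}{c|c|c}
C_1 & s\text{ critical} & s=s_1,s_2\\ \hline
 & t\text{ or }-t & -r^2
\end{array}
\qquad\quad
\begin{array}{c|c|c}
C_2 & \xi_i=0\text{ or }\eta_i=0 & \Delta=0\\ \hline
 & r\text{ or }-r & \text{order }6,\text{ with cube }-1
\end{array}
\]
Hence $g(C_1)=25$, $g(C_2)=9$, and the diagonal action is free. By \eqref{invariants} the quotient $S$ has $K_S^2=32$ and $p_g=3$.

Put
\[
m_i:=y_j-y_k,\quad n_i:=y_j+y_k,\quad \mu_i:=y_im_i,\quad \gamma_i:=y_i^2-y_jy_k=\kappa y_i-s,\quad \delta:=m_1m_2m_3,
\]
\[
\vartheta:=\frac{ds}{\delta},\qquad c_i:=\frac{h(y_i)}{y_i^2},\qquad z_i:=\frac{y_i-1}{u_i},\qquad \zeta:=\frac{N_1N_2N_3\Delta^2}{v_1v_2v_3}.
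\]
Then $dy_i=(y_i-1)m_i\vartheta$, $c_iz_i^2=-1/s$ and $\zeta^2=\Delta$. Consider the following triples:
\[
\begin{array}{l|l|l}
\text{on }C_1 & \text{on }C_2 & \text{representation}\\ \hline
\alpha_i:=s\mu_ic_iz_i\vartheta/(u_1u_2u_3) & \beta_i:=\zeta\,\Omega/v_i & V\otimes\varepsilon\\
\alpha_i':=n_iz_i\vartheta & \beta_i':=\xi_i\,\Omega/v_i & V\otimes\sgn\\
\alpha_i'':=m_iz_i\vartheta & \beta_i'':=\eta_i\,\Omega/v_i & V
\end{array}
\]
The forms on $C_2$ are pullbacks of holomorphic forms on curves of genus $1$ or $2$. For those on $C_1$, put $Q(y):=y^2-(\kappa-3)y+\kappa$. Then
\[
m_i^2=\frac{(y_i-\kappa)Q(y_i)}{y_i-1},\qquad P_{s_n}(y_i)=(s_n-s)(y_i-1),\qquad (u_1u_2u_3)^2=\text{const}\cdot s(s-s_1)(s-s_2).
\]
So, up to constants, the squares of $\alpha_i,\alpha'_i,\alpha''_i$ are
\begin{equation}\label{squares}
\frac{h(y_i)\,dy_i^2}{P_{s_1}(y_i)P_{s_2}(y_i)},\qquad \frac{dy_i^2}{h(y_i)Q(y_i)},\qquad \frac{dy_i^2}{h(y_i)(y_i-1)(y_i-\kappa)} .
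\end{equation}
Each is $dy_i^2$ divided by a quartic with simple roots, so these forms are holomorphic too. We define $\sigma,\sigma',\sigma''$ by \eqref{forms}.

\bigskip

With the four constructions in place, the result is the following.

\begin{theorem}\label{MainTheo}
The surfaces $S$ in the table are minimal of general type with $p_g=3$ and $q=0$. Their canonical map is generically finite of the stated degree.
\[
\begin{array}{c|c|l|c|c|c}
\text{No} & \text{Section} & \text{Parameters} & K_S^2 & \text{Base points} & \deg(\Phi_{K_S})\\ \hline
1. & \ref{first} & 0\leq\ell\leq12 & 24-\ell & 0 & 24-\ell\\ \hline
2. & \ref{second} & 0\leq\ell\leq3 & 28-\ell & 0 & 28-\ell\\ \hline
3a. & \ref{third} & s_0=-9/2,\ \rho\text{ general} & 30 & 1 & 29\\
3b. & \ref{third} & s_0\text{ and }\rho\text{ general} & 30 & 0 & 30\\ \hline
4a. & \ref{fourth} & \text{suitable }(\kappa,h)\in M & 32 & 1 & 31\\
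4b. & \ref{fourth} & \text{general }(\kappa,h)\in M & 32 & 0 & 32
\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $2\leq d\leq32$ there is a minimal surface of general type with $p_g=3$, $q=0$ and $K^2\leq8\chi$ whose canonical map has degree $d$. No minimal surface of general type with $K^2\leq 8\chi$ has a canonical map of larger degree.
\end{corollary}

\begin{proof}
The Theorem covers $d\geq12$. For $d=2$ take a double plane branched along a smooth octic. For $3\leq d\leq9$ there are such surfaces with $K^2=d$ in \cite[Example 4.5]{MLP21}, and for $d=10,11$ with $K^2=32$ in \cite{FG22}. Conversely, $K^2\leq8\chi$ and \eqref{bound} give $d\leq 8(p_g+1)/(p_g-2)\leq32$.
\end{proof}

\section{The canonical maps}

\noindent
In this section we prove Theorem \ref{MainTheo}. The values of $p_g$ and $q$ have already been computed. For the three quotient constructions the degree comes from the next Lemma.

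\begin{Lemma}\label{degree}
Let a finite group $\Gamma$ act faithfully on a projective surface $X$ with at most nodes, and let $S$ be a desingularization of $X/\Gamma$ with $p_g(S)=3$. Suppose that three invariant sections of $K_X$ have finitely many common zeros, all simple, of which $n_1$ are smooth points and $n_2$ are nodes. If $K_X^2>n_1+2n_2$, then the sections form a basis of $H^0(K_S)$ and
\[
\deg(\Phi_{K_S})=\frac{K_X^2-n_1-2n_2}{|\Gamma|}.
\]
\end{Lemma}

\begin{proof}
We have $H^0(K_S)=H^0(K_X)^\Gamma$. Blow up the common zeros, with reduced exceptional divisor $E$. The sections then generate the pullback of $K_X$ twisted by $-E$, which has self-intersection $K_X^2-n_1-2n_2>0$. So they define a map onto $\PP^2$ of this degree, and it factors through $X/\Gamma$.
\end{proof}

\subsection{The surfaces No.~1}
A base point of $|K_S|$ lies over a point of $\bigcap_i(D_i\cup B_i)$. Outside the hexagon there is no such point, because the triple points have been blown up. A point of the hexagon lies on at most two of the $B_i$, and $D_i$ meets the hexagon only inside $B_i$. So $|K_S|$ is free. Hence $S$ is minimal and $\deg(\Phi_{K_S})=K_S^2=24-\ell$.

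\subsection{The surfaces No.~2}
As a section of $K_Z$, the form $\sigma$ is locally the derivative of the equation of $Z$ in the direction of $D$. So it vanishes exactly along $y=0$ and along $f_0=f_1=0$, and away from the second locus it is a unit times $y$.

The determinant of the system \eqref{residues} in $\varphi_0,\varphi_1$ is $w_0w_1(w_0^4-w_1^4)$. If both expressions vanish and $\varphi\neq0$, then $(\varphi_0:\varphi_1)=(w_0^3:w_1^3)$ has non-trivial stabilizer in $T$. Hence there is no common zero on $f_0=f_1=0$.

Near $y=0$ the determinant does not vanish, so $\sigma,\sigma',\sigma''$ generate the ideal $(y,\varphi_0,\varphi_1)$. By Lemma \ref{pencil} their common zeros are the $4\ell$ nodes of $Z$, and they are simple. Lemma \ref{degree} gives
\[
\deg(\Phi_{K_S})=\frac{224-8\ell}{8}=28-\ell .
\]
The exceptional divisor $E$ of $\tilde Z\to Z$ is the ramification divisor of $\tilde Z\to S$. So $K_S$ pulls back to $K_{\tilde Z}-E$, which is generated by our three sections. Thus $|K_S|$ is free, $S$ is minimal and $K_S^2=28-\ell$.

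\subsection{The surfaces No.~3}
Fix $s_0$ and let $\rho$ be general. We look for the common zeros of $\sigma,\sigma',\sigma''$ on $C_1\times C_2$, up to permutation of the indices. Where $s\neq\infty$, the form $\vartheta/\zeta$ has no zeros, the $a_i$ are finite and non-zero, and the $x_i$ are not all equal. We will use the identity
\begin{equation}\label{cubic}
\xi_ib_i=(1-\rho)\Delta\,\xi_i+e ,
\end{equation}
which follows from $\xi_i^3=\Delta\xi_i+e$.

\medskip\noindent
\emph{Case 1: $s\neq\infty$ and $e\,b_1b_2b_3\neq0$.} Put $w_i:=a_i/v_i$. The equations $\sigma'=\sigma''=\sigma=0$ read
\[
\sum m_i\xi_i=0,\qquad \sum m_iw_i=0,\qquad \zeta\sum\xi_ib_iw_i=0 .
\]
The first says that $(1,1,1)$, $x$ and $\xi$ are linearly dependent. After rescaling $\xi$ we get $x_i=1+\xi_i$, and then
\[
s=3-\Delta,\qquad \kappa=1-\Delta+e .
\]
The second equation gives $w_i=\lambda\xi_i+\mu$ for some $(\lambda,\mu)\neq0$. Since $(w_i^2)\propto(x_i\xi_i/b_i)$, we have
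\[
\big(b_i(\lambda\xi_i+\mu)^2\big)\propto\big(\xi_i^2+\xi_i\big).
\]

Suppose first that the $\xi_i$ are distinct. Reducing the left side by $\xi_i^3=\Delta\xi_i+e$ turns it into
\[
\big((1-\rho)\Delta\lambda^2+\mu^2\big)\xi_i^2+\big(e\lambda^2+2(1-\rho)\Delta\lambda\mu\big)\xi_i+\mu(2e\lambda-\rho\Delta\mu).
\]
The last term must vanish and the other two coefficients must agree. So one of the following holds:
\begin{itemize}
\item[(I)] $\mu=0$ and $e=(1-\rho)\Delta$;
\item[(II)] $(\lambda:\mu)=(\rho\Delta:2e)$ and $\rho^2(1-\rho)\Delta^3+4e^2=\rho(4-3\rho)\Delta^2e$.
\end{itemize}
If $s=s_0$, then $\Delta$ and $e\neq0$ do not depend on $\rho$, and both conditions fail for general $\rho$. If $s\neq s_0$, the third equation and \eqref{cubic} give $2(1-\rho)\Delta^2\lambda+3e\mu=0$. This is impossible in case (I). In case (II) it reads $\rho(1-\rho)\Delta^3=-3e^2$, which yields successively
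\[
e=\rho\Delta^2,\qquad \Delta=\frac{\rho-1}{3\rho},\qquad \kappa=\frac{(\rho+2)^2}{9\rho}.
\]
The last equality fails for general $\rho$.

Suppose now that $\xi=(c,c,-2c)$. Then $s\neq s_0$, and $c$ is one of the roots of $(1+c)^2(1-2c)=\kappa$. The second equation gives $w_1=w_2$. Squaring the third gives $4\xi_1^3b_1x_1=\xi_3^3b_3x_3$, that is, $3-5c=3\rho(1-c)$. This too fails for general $\rho$.

\medskip\noindent
\emph{Case 2: $s\neq\infty$ and $b_3=0$.} Here $\beta''\propto(0,0,1)$ and $\beta'\propto\xi$. So $\sigma''=0$ gives $x_1=x_2$, and then $\sigma'=0$ gives $\eta_3=0$. But $b_3$ and $\eta_3$ have no common zero.

\medskip\noindent
\emph{Case 3: $s=\infty$.} Number the roots so that $x_3=0$. In a local parameter on $C_1$, the functions $x_1$, $x_2$, $m_i$ and $\zeta$ have order $-2$, the function $x_3$ has order $4$, and $\vartheta$ has order $1$. At our point $x_1/x_2=-1$ and $m_1/m_2=1$. It follows that $\alpha\propto\alpha''\propto(1,\pm\sqrt{-1},0)$. So at a common zero
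\[
\beta_1=c\,\beta_2\quad\text{and}\quad\beta_1''=c\,\beta_2'',\qquad\text{with the same }c=\pm\sqrt{-1}.
\]
If $\xi_1\xi_2b_1b_2=0$, then exactly one of $\beta''_1,\beta''_2$ vanishes, a contradiction. If $b_3=0$, then $\beta_1^2+\beta_2^2=0$ means $\xi_1^3b_1+\xi_2^3b_2=0$. By \eqref{cubic} this expression equals $(1-\rho)(3\rho-5)\Delta^2\xi_3$, which is non-zero for general $\rho$.

In the remaining cases $\beta''_1\beta''_2\neq0$, and we get $\xi_1b_1=\xi_2b_2$ and $\xi_1b_2+\xi_2b_1=0$. By \eqref{cubic} the first equation gives $\Delta=0$ or $\xi_1=\xi_2$. The second then gives $e=0$ or $\xi_1b_1=0$ respectively, and both are impossible.

\medskip\noindent
\emph{Case 4: $s\neq\infty$ and $\xi_3=0$.} Here $\beta''\propto(1,c,0)$ and $\beta\propto(1,-c,0)$ with $c^2=-1$, while $\beta'$ vanishes to first order. So $\sigma'=0$, and the other two equations are
\[
m_1a_1+c\,m_2a_2=0,\qquad \zeta\,(a_1-c\,a_2)=0 .
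\]
If $a_1=ca_2$, then $x_1=-x_2$, and the first equation gives $x_1=x_2$. This is absurd, so $s=s_0$. Squaring the first equation gives
\begin{equation}\label{quartic}
0=m_1^2x_1+m_2^2x_2=(3-x_3)\Big(\frac{\kappa}{x_3}+x_3^2\Big)-4\kappa .
\end{equation}
For general $s_0$ no root of $P_{s_0}$ satisfies \eqref{quartic}. Then there is no common zero, and the degree is $30$.

For $s_0=-\frac92$ we have $P_{s_0}=(x+1)(x^2-4x-\frac12)$, and the only root satisfying \eqref{quartic} is $x_3=-1$. There are $8$ points of $C_1$ with $s=s_0$ and $x_3=-1$, and $4$ points of $C_2$ with $\xi_3=0$. Changing the sign of $u_1$ shows that exactly half of the $32$ pairs solve the first equation. Permuting the indices, we find $48$ common zeros, which form one free orbit.

They are simple. Indeed, $\sigma$ is a unit times the local parameter $\zeta$ of $C_1$. Moreover $\sum m_i\xi_i=(m_1-m_2)\xi_1$ and $m_1-m_2=3-3x_3\neq0$, so $\sigma'$ is a unit times a local parameter of $C_2$. Lemma \ref{degree} gives
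\[
\deg(\Phi_{K_S})=\frac{48\cdot30-48}{48}=29 .
\]

\subsection{The surfaces No.~4}
The map $C_2\to\PP^1$ has ramification index $2$ exactly over the zeros of $N_1N_2N_3\Delta$. So locally $\Omega/v_i$ is $\nu_i$ times a nowhere vanishing form independent of $i$, where $\nu_i^2=N_i$. Up to units,
\[
\sigma=\zeta\sum\alpha_i\nu_i,\qquad \sigma'=\sum\alpha_i'\xi_i\nu_i,\qquad \sigma''=\sum\alpha''_i\eta_i\nu_i .
\]
We first describe the common zeros for an arbitrary admissible pair, again up to permutation of the indices. At the points with $\Delta=0$ we take $\xi=(1,\omega,\omega^2)$; there $(N_i)\propto(\xi_i^2)$.

\medskip\noindent
\emph{Case 1: $s=0$ or $\infty$.} Number the roots so that $y_1=y_2$. Then $y_1,y_2\colon C_1\to\PP^1$ are unramified at our point, with opposite differentials, while $y_3$ is ramified. By \eqref{squares} both $\alpha$ and $\alpha'$ are proportional to vectors of the form $(1,\pm1,0)$. So a common zero satisfies $\xi_1^2N_1=\xi_2^2N_2$, and either $\Delta=0$ or $N_1=N_2$. The first alternative gives $\xi_1^4=\xi_2^4$, which is false. In the second $N_3=-2N_1\neq0$, whereas $\xi_1^2=\xi_2^2$ gives $N_3=0$. There is no common zero.

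\medskip\noindent
\emph{Case 2: $h(y_3)=0$.} By \eqref{squares} we have $\alpha'\propto\alpha''\propto(0,0,1)$. So a common zero has $N_3=0$, hence $N_1=-N_2$ and $\Delta\neq0$. Now $\sigma=0$ gives $\alpha_1^2+\alpha_2^2=0$, that is,
\begin{equation}\label{type2}
c\propto(\mu_2^2,-\mu_1^2,0).
\end{equation}

\medskip\noindent
\emph{Case 3: all other points.} Here $y_i$, $n_i$, $c_i$ and $z_i$ are finite and non-zero, and the $y_i$ are not all equal. With $w_i:=z_i\nu_i$ the equations become
\begin{equation}\label{system}
\sum n_i\xi_iw_i=0,\qquad\sum m_i\eta_iw_i=0,\qquad\zeta\sum\mu_ic_iw_i=0,
\end{equation}
and $(c_iw_i^2)\propto(N_i)$. We have the identities
\[
\xi_j\eta_k=N_i-\Delta,\qquad \xi_k\eta_j=N_i+\Delta,\qquad n_jm_k-n_km_j=2\gamma_i,\qquad n_jm_k+n_km_j=-2\mu_i .
\]
They show that the cross product of $(n_i\xi_i)$ and $(m_i\eta_i)$ is $2W$, where
\[
W_i:=\gamma_iN_i+\mu_i\Delta .
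\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $y$. Then
\begin{equation}\label{identities}
\sum\mu_i\gamma_j\gamma_k=-\delta e_1e_2,\qquad \mu_j\gamma_k+\mu_k\gamma_j=m_in_i\gamma_i .
\end{equation}

At a common zero all $N_i$ are non-zero. Indeed, if $N_3=0$, then $w_3=0$ and the first two equations force $W_3=0$, so $y_1=y_2$. The first equation then gives $\xi_1^2N_1=\xi_2^2N_2$, which was excluded in Case 1, since here $\xi_1^2=\xi_2^2\neq0$ and $N_1=-N_2\neq0$.

Moreover $W\neq0$. If $\Delta=0$, this holds because the $\gamma_i=\kappa y_i-s$ do not all vanish. If $\Delta\neq0$ and $W=0$, then $\gamma_i=0$ if and only if $\mu_i=0$. These two never vanish together, as $y_j=y_k$ gives $\gamma_i=(y_i-y_j)n_k\neq0$. So $\delta\neq0$ and $\sum\mu_i/\gamma_i=-\sum N_i/\Delta=0$, contradicting \eqref{identities}.

Consequently $w\propto W$, all $W_i$ are non-zero, and
\begin{equation}\label{type1}
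c\propto\big(N_i/W_i^2\big).
\end{equation}
The last sum in \eqref{system} is then a non-zero multiple of $F:=\sum\mu_iN_iW_jW_k$. By \eqref{identities},
\begin{equation}\label{F}
F=-\delta e_1e_2\,N_1N_2N_3+\Delta\sum H_iN_jN_k,\qquad H_i:=y_im_i^2n_i\gamma_i .
\end{equation}
For $y_1=y_2$ this reduces to $-H_1\Delta N_3^2$. We are left with two types of common zeros.

\begin{itemize}
\item If $\Delta\neq0$, then $F=0$, hence $\delta\neq0$, and \eqref{type1} holds.
\item If $\Delta=0$, then \eqref{type1} reads
\begin{equation}\label{type0}
(c_i\gamma_i^2)\propto(1,\omega,\omega^2).
\end{equation}
This forces $\delta\neq0$. So $F\neq0$, and $\sigma$ is a unit times the local parameter $\zeta$ of $C_2$.
\end{itemize}

Conversely, suppose that \eqref{type0} holds over some $s\neq0,\infty$. For each of the $8$ points of $C_2$ with $\Delta=0$, the condition $w\propto W$ is then met by three orderings of the $y_i$ and two choices of signs of the $u_i$. This gives exactly $48$ common zeros with $\Delta=0$ over $s$.

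Such an $s$ is a root of $\Theta(s):=\sum c_i\gamma_i^2$. For $h=h_2y^2+h_1y+h_0$, substituting $\gamma_i=\kappa y_i-s$ gives
\begin{equation}\label{Theta}
\Theta(s)=h_2(3s^2-4\kappa^2s+\kappa^4)+h_1(s^2-6\kappa s+\kappa^3)+h_0(s^2-4\kappa s+3\kappa^2).
\end{equation}
If $s$ is a simple root of $\Theta$, the $48$ zeros are simple. Otherwise $\sigma'$ and $\sigma''$ would both vanish to second order along the curve $\zeta=0$. Then \eqref{type0} would hold to second order in $s$, and $\Theta$ would have a double root.

\medskip
It remains to choose $(\kappa,h)$. A point $y\in\PP^2$ with $\delta e_1e_2e_3\neq0$ has a unique representative with $e_2=e_3$. Together with $c\in\PP^2$ it determines a pair $\psi(y,c):=(\kappa,h)$, by $\kappa=e_1$ and $h(y_i)=c_iy_i^2$. We define three subsets of $M$, each of dimension at most $2$.

\begin{itemize}
\item $M_0$ is the set of admissible pairs $\psi(y,c)$ satisfying \eqref{type0}. It is the image of an open subset of $\PP^2$. It is also closed in $M$, being the locus where there is a common zero with $\Delta=0$.
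\item $M_1$ is the closure of the image of the surface $\{F=0\}\subset\PP^2\times\PP^1$ under the rational map given by $\psi$ and \eqref{type1}.
\item $M_2$ is the closure of the image of $\PP^2$ under the rational map given by $\psi$ and \eqref{type2}.
\end{itemize}

Outside $M_0\cup M_1\cup M_2$ there is no common zero, so the general surface has degree $32$. To obtain $31$ we have to separate $M_0$ from $M_1\cup M_2$.

\begin{Lemma}\label{components}
Every irreducible component of $\{F=0\}$ contains one of the three curves $\{\xi_i=\gamma_i=0\}$.
\end{Lemma}

\begin{proof}
Let $F'$ be the product, with multiplicities, of the irreducible factors of $F$ that vanish on none of these curves. Let $f_0$ and $f_1$ be its restrictions to $\xi=(1,\omega,\omega^2)$ and $\xi=(1,-1,0)$. The corresponding restrictions of $F$ are non-zero multiples of $\delta e_1e_2$ and $H_3$. Since $F'$ is semi-invariant under cyclic permutations, $f_0$ is, up to a constant, a product of some of $\delta,e_1,e_2$. By definition $f_1$ divides $y_3m_3^2n_3$.

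By \eqref{F}, for every $\xi$ the form $F(\cdot,\xi)$ has multiplicity at least $3$, $1$ and $2$ at the points $(1,1,1)$, $(1,-1,1)$ and $(1,0,0)$ respectively. Equality holds for our two values of $\xi$. The multiplicities of both $F'$ and $F/F'$ are upper semicontinuous in $\xi$. Hence $f_0$ and $f_1$ have the same multiplicity at each of the three points.

At $(1,1,1)$ the multiplicity of $f_1$ is at most $2$, so $\delta$ does not divide $f_0$. Then $f_0$ vanishes neither at $(1,1,1)$ nor at $(1,-1,1)$, so $f_1$ divides $y_3$. Comparing degrees, $f_0$ divides $e_1$. So $f_0$ does not vanish at $(1,0,0)$, and $f_1$ is constant.

Thus $F'$ depends only on $\xi$. But $F(\cdot,\xi)$ is never identically zero. If $\Delta N_3=0$ this is clear from \eqref{F}, and otherwise it follows by restricting to $y_1=y_2$. So $F'$ is constant.
\end{proof}

Take $y=(1,4,2)$ and $\xi=(1,-1,0)$, a point of the curve $\xi_3=\gamma_3=0$. There $N=(-1,1,0)$, $\mu=(2,4,-6)$ and $W=(9,18,-6)$. Both \eqref{type1} and \eqref{type2} give $c\propto(4,-1,0)$, and
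\[
\psi(y,c)=\big(\tfrac{49}{4},\ y^2-\tfrac{49}{4}\big).
\]
This pair is admissible, with $s_1,s_2=\pm\frac{343}{8}$. By Lemma \ref{components} and cyclic symmetry, it lies on $M_2$ and on every irreducible component of $M_1$. For this pair \eqref{Theta} gives $\Theta=(3-\kappa)(s^2-\kappa^3)$. Its roots are $s_1$ and $s_2$, over which \eqref{type0} fails because some $c_i$ vanishes. So the pair does not lie on $M_0$.

Next take
\[
\kappa=-\tfrac12,\qquad h=10y^2-5y-29 .
\]
Here $s_1,s_2$ are conjugate irrational elements of $\mathbb Q(\sqrt{1185})$, while the finite critical values lie in $\mathbb Q(\sqrt{57})$. So this pair is admissible, and
\[
\Theta=-\tfrac12(4s+1)(2s+41).
\]
For $s=-\frac14$ and $y=(-1,-\omega^2/2,-\omega/2)$ we find $(c_i\gamma_i^2)=-\frac{63}{8}(1,\omega,\omega^2)$, so the pair lies on $M_0$. For $s=-\frac{41}{2}$ we have $P_s(0)>0>P_s(2)$. Hence all $y_i$ are real and \eqref{type0} fails for every ordering.

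The parametrization of $M_0$ has a finite non-empty fibre over this second pair. So $M_0$ is irreducible of dimension $2$. If it were contained in $M_1\cup M_2$, it would be an irreducible component of $M_1$ or of $M_2$. It would then contain the first pair, which it does not.

We can therefore choose $(\kappa,h)\in M_0\setminus(M_1\cup M_2)$ arbitrarily close to the second pair. Then all common zeros have $\Delta=0$. The polynomial $\Theta$ still has two simple roots, and \eqref{type0} still fails at one of them. So there are exactly $48$ common zeros, all simple, and they form one orbit. Lemma \ref{degree} gives
\[
\deg(\Phi_{K_S})=\frac{48\cdot32-48}{48}=31 .
\]
This completes the proof of Theorem \ref{MainTheo}. \qed

\begin{thebibliography}{MLP21}

\bibitem[Ba87]{Ba87}
W. Barth, \textit{Abelian surfaces with $(1,2)$-polarization}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10}, 41--84, (1987).

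\bibitem[BP12]{BP12}
I. Bauer, R. Pignatelli, \textit{The classification of minimal product-quotient surfaces with $p_g=0$}, Math. Comp. \textbf{81}, 2389--2418, (2012).

\bibitem[B79]{B79}
A. Beauville, \textit{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55}, 121--140, (1979).

\bibitem[BL04]{BL}
C. Birkenhake, H. Lange, \textit{Complex abelian varieties}, second edition, Springer, (2004).

\bibitem[Bu66]{Bu66}
P. Burniat, \textit{Sur les surfaces de genre $P_{12}>1$}, Ann. Mat. Pura Appl. \textbf{71}, 1--24, (1966).

\bibitem[Cat99]{Cat99}
F. Catanese, \textit{Singular bidouble covers and the construction of interesting algebraic surfaces}, Contemp. Math. \textbf{241}, 97--120, (1999).

\bibitem[Cat00]{Cat00}
F. Catanese, \textit{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. \textbf{122}, 1--44, (2000).

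\bibitem[F22]{F22}
F. Fallucca, \textit{Examples of surfaces with canonical maps of degree $12$, $13$, $15$, $16$ and $18$}, arXiv:2209.06057, (2022).

\bibitem[F24]{F24}
F. Fallucca, \textit{On the classification of product-quotient surfaces with $q=0$, $p_g=3$ and their canonical map}, arXiv:2405.04425, (2024).

\bibitem[FG22]{FG22}
F. Fallucca, C. Gleissner, \textit{Some surfaces with canonical maps of degree $10$, $11$ and $14$}, arXiv:2207.02969, (2022).

\bibitem[GPR18]{GPR}
C. Gleissner, R. Pignatelli, C. Rito, \textit{New surfaces with canonical map of high degree}, arXiv:1807.11854, (2018).

\bibitem[In94]{In94}
M. Inoue, \textit{Some new surfaces of general type}, Tokyo J. Math. \textbf{17}, 295--319, (1994).

\bibitem[LY21]{LY21}
C.-J. Lai, S.-K. Yeung, \textit{Examples of surfaces with canonical map of maximal degree}, Taiwanese J. Math. \textbf{25}, 699--716, (2021).

\bibitem[MLP21]{MLP21}
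M. Mendes Lopes, R. Pardini, \textit{On the degree of the canonical map of a surface of general type}, arXiv:2103.01912, (2021).

\bibitem[N21]{N21}
B. Nguyen, \textit{Some examples of algebraic surfaces with canonical map of degree 20}, C. R. Math. Acad. Sci. Paris \textbf{359}, 1145--1153, (2021).

\bibitem[N22a]{N22a}
B. Nguyen, \textit{Some algebraic surfaces with canonical map of degree 10, 12, 14}, arXiv:2207.04275, (2022).

\bibitem[N22b]{N22b}
B. Nguyen, \textit{Algebraic surfaces with canonical map of degree 13, 15, 17, 18, 21, 22}, arXiv:2207.13363, (2022).

\bibitem[Pa91]{Pa91}
R. Pardini, \textit{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417}, 191--213, (1991).

\bibitem[Per78]{Per}
U. Persson, \textit{Double coverings and surfaces of general type}, Algebraic Geometry, Lecture Notes in Math. \textbf{687}, Springer, 168--195, (1978).

\bibitem[Ri17]{Ri17}
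C. Rito, \textit{A surface with canonical map of degree 24}, Internat. J. Math. \textbf{28}, 1750041, (2017).

\bibitem[Ri22]{Ri22}
C. Rito, \textit{Surfaces with canonical map of maximum degree}, J. Algebraic Geom. \textbf{31}, 127--135, (2022).

\end{thebibliography}
\end{document}
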